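\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=0.8in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\tr}{tr}

\title{On the minimum average resistance of graphs and block designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A block design is A-optimal if it minimizes the sum of the reciprocals of the nontrivial eigenvalues of its information matrix, and D-optimal if it maximizes their product. John and Mitchell conjectured in 1977 that optimal designs are regular graph designs whenever such designs exist. We decide this for both criteria, for every fixed block size $k$ and replication $r$, when the number of treatments is sufficiently large. For D-optimality the conjecture always holds. For A-optimality it holds if and only if $(k,r)$ is not $(2,2)$, $(2,3)$ or $(3,2)$. In particular, for every integer $d\ge4$, the large graphs of average degree $d$ with minimum average effective resistance are $d$-regular, and the minimum tends to $\frac1d+\frac1{d-2}$. This solves the optimal resistor network problem of Johnson and Walters for these degrees.
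\end{abstract}

\section{Introduction}

A \textit{design} $\cD$ consists of $v$ \textit{treatments} and $b$ \textit{blocks}, each block being a multiset of $k\ge2$ treatments. Its \textit{Levi graph} $H$ is the bipartite multigraph with one edge $x\beta$ for each occurrence of a treatment $x$ in a block $\beta$. The degree $r_x$ of $x$ is its \textit{replication}, and $r=bk/v$ is the average replication. If $N$ is the $v\times b$ incidence matrix, then the \textit{information matrix} is $C=\operatorname{diag}(r_x)-\frac1kNN^T$. Let $0=\lambda_1\le\lambda_2\le\cdots\le\lambda_v$ be its eigenvalues, and put
\[
A(\cD)=\sum_{i=2}^v\frac1{\lambda_i},\qquad D(\cD)=-\sum_{i=2}^v\log\lambda_i .
\]
Both are finite exactly when $H$ is connected. A design is \textit{A-optimal} or \textit{D-optimal} if it minimizes $A$ or $D$, respectively, among all designs with the same $v$, $b$ and $k$.

The matrix $C$ is the Schur complement of the Laplacian of $H$ onto the treatments. Hence $2A(\cD)/(v-1)$ is the average effective resistance in $H$ between two treatments. In statistical terms, it is the average variance of an estimated difference of two treatment effects. A design with $k=2$ is a multigraph $G$ with Laplacian $2C$. It is A-optimal when it minimizes the average effective resistance $\overline R(G)=A(\cD)/(v-1)$ between two vertices of $G$, and D-optimal when it maximizes the number of spanning trees. Bailey and Cameron \cite{BC} survey these connections.

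A design is \textit{binary} if no block repeats a treatment, and \textit{equireplicate} if $r_x=r$ for all $x$. A \textit{regular graph design} is a binary equireplicate design in which the numbers of blocks containing the various pairs of treatments differ by at most one.

\begin{conjecture}\label{conj}\cite{JM}
If a regular graph design with parameters $v,b,k$ exists, then the optimal designs with these parameters are regular graph designs.
\end{conjecture}

Particular regular graph designs with much symmetry are known to be optimal \cite{Kiefer, Cheng78, CB}. Cheng \cite{Cheng92} proved the conjecture for both criteria when $v$ and $k$ are fixed and $b$ is large. Further evidence comes from computer searches \cite{JM, Cak} and from results on spanning trees of very dense graphs \cite{PR, RP}. With many treatments and few replications the picture is different. Jones and Eccleston \cite{JE} and Bailey \cite{Bailey} showed that the conjecture fails for A-optimality when $k=r=2$. To our knowledge, it has remained open for D-optimality.

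Johnson and Walters \cite{JW} studied A-optimality for large graphs of fixed average degree. A random $d$-regular graph has average resistance $\frac1d+\frac1{d-2}+o(1)$, and they found that for $d=3$ this is not the minimum.

\begin{theorem}\cite{JW}
For $\alpha\ge2$, the minimum of $\overline R(G)$ over graphs with $n$ vertices and at most $\alpha n/2$ edges tends to a limit $a(\alpha)$. Moreover, $a(3)<\frac43$.
\end{theorem}

Their bounds leave the value of $a(\alpha)$ undetermined for $\alpha>2$. We show that, apart from the two known failures, there is exactly one more. Call the pairs $(k,r)=(2,2),(2,3),(3,2)$ \textit{exceptional}.

\begin{theorem}\label{mainA}
Fix integers $k,r\ge2$, and let $v$ be sufficiently large with $b=vr/k$ an integer.
\begin{enumerate}[(i)]
\item If $(k,r)$ is not exceptional, then every A-optimal design $\cD$ is a regular graph design, and
\[
A(\cD)=\left(\frac1r+\frac1{kr-k-r}\right)v+O(\log^3v).
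\]
\item If $(k,r)$ is exceptional, then no equireplicate design is A-optimal, even among binary designs.
\end{enumerate}
\end{theorem}

For D-optimality there are no exceptions.

\begin{theorem}\label{mainD}
Fix integers $k,r\ge2$, and let $v$ be sufficiently large with $b=vr/k$ an integer. Then every D-optimal design is a regular graph design.
\end{theorem}

In Theorem \ref{mainA}(i) and Theorem \ref{mainD} we prove more: the girth of the Levi graph of an optimal design tends to infinity with $v$. The threshold for $v$ depends on $k$ and $r$, and we make no claim about Conjecture \ref{conj} below it.

\begin{corollary}
Fix an integer $d\ge4$. For $n$ sufficiently large with $dn$ even, every graph with $n$ vertices and $dn/2$ edges that minimizes the average resistance is $d$-regular. Moreover, $a(d)=\frac1d+\frac1{d-2}$.
\end{corollary}

For graphs we also obtain a bound valid for every order and for non-integer average degree.

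\begin{theorem}\label{graphs}
Every connected multigraph $G$ with $n$ vertices and average degree $\alpha\ge\frac{10}3$ satisfies
\[
\overline R(G)\ge\frac1\alpha+\frac1{\alpha-2}-\frac4{\sqrt n}.
\]
\end{theorem}

Our approach resembles the method that Li, Linz, Lu and Wang \cite{LLLW} used for the spread of planar graphs. They expand a resolvent as a series over walks, find the rough structure of an extremal graph, and then evaluate the series accurately enough to separate the remaining candidates. Here the series runs over closed walks. The walks that lift to closed walks in the universal covering tree give the term of order $v$. We cannot evaluate the other terms, but we can compare them between two designs to within $o(1)$. This division of closed walks goes back to McKay \cite{McKay}; see also Lyons \cite{Lyons}.

Section \ref{sec:graphs} sets up the walk series and proves Theorem \ref{graphs}. In Section \ref{sec:designs} we show that each treatment with the wrong replication costs a constant, deduce that an optimal design has few defects, and remove them by switching edges. We then treat the exceptional pairs. The appendix supplies the designs used for comparison.

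\section{Minimum average resistance over all graphs}\label{sec:graphs}

Let $\cD$ be a connected design with any block size. A walk in $H$ is specified by its edges, and its length is the number of edges. It is \textit{non-backtracking} if it never follows an edge by the same edge reversed. Cancelling such pairs of edges repeatedly gives the \textit{reduction} of a walk. A closed walk is \textit{contractible} if its reduction is trivial. Otherwise its reduction is uniquely of the form $\pi c\pi^{-1}$, where $c$ is a nontrivial closed walk all of whose rotations are non-backtracking. We call any such $c$ a \textit{core}, and this particular one the core of the walk.

Let $V$ be a diagonal matrix indexed by the treatments, with entries $V_x\ge0$. Suppose that a walk $\omega$ of length $2\ell$ visits the treatments $x_0,\dots,x_\ell$ in order. Writing $t_0=0$ and $t_{\ell+1}=t$, define its \textit{weight} at time $t$ by
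\[
w^V_t(\omega)=k^{-\ell}\int_{0<t_1<\dots<t_\ell<t}\exp\Big(-\sum_{a=0}^\ell(t_{a+1}-t_a)(r_{x_a}+V_{x_a})\Big)\,dt_1\cdots dt_\ell .
\]
Only walks between treatments receive a weight, and we omit $V$ when $V=0$. In that case the weights of the walks from $x$ form a probability distribution. It describes a particle that waits at each treatment $y$ for an exponential time of rate $r_y$ and then makes two steps of the simple random walk on $H$.

Let $P^V(t)$ and $Z^V(t)$ be the total weights of the contractible and the non-contractible closed walks.

\begin{lemma}\label{l:series}
The $(x,y)$-entry of $e^{-t(C+V)}$ is the total weight of the walks from $x$ to $y$. In particular,
\[
\tr e^{-t(C+V)}=P^V(t)+Z^V(t).
\]
Also $P^V(t)\le P(t)$.
\end{lemma}

\begin{proof}
Iterate Duhamel's formula, regarding $\frac1kNN^T$ as a perturbation of $-\operatorname{diag}(r_x+V_x)$. The entries of $NN^T$ count walks of length two, so the term of order $\ell$ is the sum over walks of length $2\ell$. Finally, each weight is nonincreasing in $V$.
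\end{proof}

The same expansion holds for the corresponding operator $\widetilde C+V$ on the universal covering tree $\widetilde H$ of $H$. A closed walk is contractible exactly when its lifts to $\widetilde H$ are closed. Thus $P^V(t)$ is the sum of the diagonal entries of $e^{-t(\widetilde C+V)}$ at one lift of each treatment.

Assume that $\int_0^\infty P^V(t)\,dt<\infty$. Put $d_x=r_x+V_x$ for treatments and $d_\beta=k$ for blocks. The \textit{value} of a walk is the product of $1/d_z$ over all its visits to vertices $z$, both ends included. For a walk between treatments it equals $\int_0^\infty w^V_t\,dt$. Let $g_z$ be the total value of the closed walks in $\widetilde H$ at a lift of $z$. Then
\begin{equation}\label{e:Pg}
\int_0^\infty P^V(t)\,dt=\sum_xg_x ,
\end{equation}
where, as always, $x$ ranges over treatments. Given an edge $e=x\beta$, fix a lift of it. Let $h_e$ and $u_e$ be the total values of the closed walks that avoid this lift and start at its treatment end and its block end, respectively. Define
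\[
i_e=g_x(1-u_e),\qquad j_e=g_\beta(1-h_e).
\]
The next lemma collects the standard Green function recursions on a tree; compare Aomoto \cite{Aomoto}.

\begin{lemma}\label{l:local}
For each edge $e=x\beta$ we have $0<h_e,u_e\le1$, $h_eu_e<1$, and
\begin{equation}\label{e:g}
g_x=\frac{h_e}{1-h_eu_e},\qquad g_\beta=\frac{u_e}{1-h_eu_e}.
\end{equation}
For each treatment $x$ and block $\beta$,
\begin{equation}\label{e:sum}
\sum_{e\ni x}i_e=1-V_xg_x,\qquad\sum_{e\ni\beta}j_e=1 .
\end{equation}
If $Q=\sum_{e\ni\beta}(1-h_e)$, then $Q>0$, and each edge $e=x\beta$ at $\beta$ satisfies
\begin{equation}\label{e:block}
g_x=\frac{h_e(Q+h_e)}Q,\qquad i_e=\frac{h_e(Q+h_e-1)}Q,\qquad j_e=\frac{1-h_e}Q .
\end{equation}
\end{lemma}

\begin{proof}
Consider the random walk on $\widetilde H$ that leaves $z$ along each edge with probability $1/d_z$ and is killed with the remaining probability. Then $h_e$ and $u_e$ are the probabilities of ever crossing the lift of $e$ from its two ends, so they lie in $(0,1]$. Cutting a closed walk at its returns to the start gives
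\begin{equation}\label{e:rec}
\frac1{h_e}=d_x-\sum_{e'\ni x,\ e'\ne e}u_{e'},\qquad\frac1{u_e}=k-\sum_{e'\ni\beta,\ e'\ne e}h_{e'} .
\end{equation}
In the same way, $1/g_x=d_x-\sum_{e'\ni x}u_{e'}=1/h_e-u_e$. This is positive because $g_x$ is finite, so $h_eu_e<1$. Hence also $1/g_\beta=k-\sum_{e'\ni\beta}h_{e'}=1/u_e-h_e>0$. These equations give \eqref{e:g} and \eqref{e:sum}. They also give $g_\beta=1/Q$ and $u_e=1/(Q+h_e)$, and \eqref{e:block} follows.
\end{proof}

We use \eqref{e:sum} to share each $g_x$ among the edges at $x$, and then collect the shares block by block. For real $\varrho>k/(k-1)$, let
\[
f(\varrho)=\frac1\varrho+\frac1{(k-1)\varrho-k}.
\]
This function is strictly convex and decreases from $\infty$ to $0$. For $r>k/(k-1)$, put
\[
g_*=f(r),\qquad\mu=-f'(r)=\frac1{r^2}+\frac{k-1}{((k-1)r-k)^2},\qquad E=g_*+\mu r .
\]
Then
\begin{equation}\label{e:tangent}
f(\varrho)\ge E-\mu\varrho,\quad\text{with equality only for }\varrho=r.
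\end{equation}
For any $\bh=(h_1,\dots,h_k)\in[0,1]^k$ with $Q=\sum_e(1-h_e)>0$, define $i_e$ and $j_e$ by \eqref{e:block}, and let
\[
\Psi(\bh)=\sum_{e=1}^ki_e\left(\frac{h_e(Q+h_e)}Q-E\right)+k\mu .
\]
Write $\bh^\beta=(h_e)_{e\ni\beta}$. By Lemma \ref{l:local} and $bk=vr$, we have $\sum_\beta\Psi(\bh^\beta)=\sum_x(1-V_xg_x)(g_x-E)+\mu rv$. Since $g_x(E-g_x)\le E^2/4$, this gives
\begin{equation}\label{e:main}
\sum_xg_x\ge vg_*+\sum_\beta\Psi(\bh^\beta)-\frac{E^2}4\sum_xV_x .
\end{equation}

\begin{lemma}\label{l:two}
Let $k=2$ and let $r\ge\frac{10}3$ be real. Then $\Psi\ge0$, with equality only if $(i_e,j_e)=(\frac1r,\frac1k)$ for every $e$.
\end{lemma}

\begin{proof}
Put $\rho=i_1+i_2$ and $z=h_1h_2/Q$. Direct substitution gives $h_e(Q+h_e)/Q=2i_e+z$ and $2i_1i_2=z(1-\rho)$. Therefore
\[
\Psi=2\rho^2+z(3\rho-2)-E\rho+2\mu .
\]
If $\rho=0$, then $i_1=i_2=0$ and $\Psi=2\mu>0$. If $0<\rho<\frac23$, then $i_1i_2\le\rho^2/4$ yields $z\le\rho^2/(2-2\rho)$. By \eqref{e:tangent},
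\[
\Psi\ge\frac{\rho^2(2-\rho)}{2(1-\rho)}-E\rho+2\mu=\rho\left(f(2/\rho)-E+\frac{2\mu}\rho\right)\ge0 .
\]
Equality forces $i_1=i_2=1/r$. As $i_1-i_2=(h_1-h_2)/Q$, it also forces $j_1=j_2=\frac12$.

If $\rho\ge\frac23$, then $\Psi\ge2\rho^2-E\rho+2\mu$, so it suffices to show that $E^2<16\mu$. Put $c=1/(r-2)\le\frac34$ and $\tau=1/(1+2c)$. Then $E=2c(\tau+1+c)$ and $\mu=c^2(1+\tau^2)$, and we need $(\tau+1+c)^2<4(1+\tau^2)$. For $c\le\frac7{10}$ this follows from the Cauchy--Schwarz inequality, since $1+(1+c)^2<4$. For $c>\frac7{10}$ we have $\tau<\frac5{12}$, and
\[
4(1+\tau^2)-\left(\tau+\tfrac74\right)^2=3\left(\tau-\tfrac5{12}\right)\left(\tau-\tfrac34\right)>0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
Regard $G$ as a design with $k=2$, $v=n$ and $r=\alpha$, and take $V=\varepsilon I$. By Lemma \ref{l:series}, \eqref{e:Pg}, \eqref{e:main} and Lemma \ref{l:two},
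\[
A(\cD)\ge\tr(C+\varepsilon I)^{-1}-\frac1\varepsilon\ge\sum_xg_x-\frac1\varepsilon\ge ng_*-\frac{\varepsilon nE^2}4-\frac1\varepsilon .
\]
Choose $\varepsilon=2/(E\sqrt n)$. Then $\overline R(G)\ge A(\cD)/n\ge g_*-E/\sqrt n$. Finally, $E=\frac2\alpha+\frac2{\alpha-2}+\frac2{(\alpha-2)^2}<4$.
\end{proof}

\section{Optimal designs over all block sizes}\label{sec:designs}

In this section $k,r\ge2$ are fixed integers. Unless we say otherwise, $(k,r)\ne(2,2)$, so that
\[
\Lambda:=(k-1)(r-1)>1 .
\]
We also fix an integer $\ell_0\ge2$. Implied constants may depend on $k$, $r$ and $\ell_0$, and $T_0=(\log v)^{3/2}$.

We treat the two criteria together. Either $\Phi=A$, the pair $(k,r)$ is not exceptional, and $d\nu=dt$; or $\Phi=D$ and $d\nu=dt/t$. Recall that $1/\lambda=\int_0^\infty e^{-t\lambda}dt$ and $-\log\lambda=\int_0^\infty(e^{-t\lambda}-e^{-t})\,dt/t$. So any two connected designs with $v$ treatments satisfy
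\begin{equation}\label{e:diff}
\Phi(\cD)-\Phi(\cD')=\int_0^\infty\big(\tr e^{-tC}-\tr e^{-tC'}\big)\,d\nu .
\end{equation}
For a connected design $\cD$, let $B=\{x:r_x\ne r\}$. Since the average replication is $r$, we have
\begin{equation}\label{e:degB}
\sum_{x\in B}r_x=r|B| .
\end{equation}

\subsection{Contractible walks}

We first extend Lemma \ref{l:two} to larger blocks.

\begin{lemma}\label{l:k}
Suppose that $(k,r)$ is not exceptional. Then $\Psi\ge0$, with equality only if $(i_e,j_e)=(\frac1r,\frac1k)$ for every $e$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:two} we may assume that $k=3$ and $r\ge3$, or that $k\ge4$. In both cases
\begin{equation}\label{e:hyp}
\frac r{k(r-1)}\le\min\left\{\frac12,\frac2k\right\},\qquad\mu r^2=1+\frac{k-1}{(k-1-k/r)^2}\le4 .
\end{equation}
We may also assume $\bh\ne0$. Let $\chi(h)=(Q+h-1)(h+h^2/Q-E)/Q$. This function is strictly convex for $h\ge\max\{0,1-Q\}$, a range that contains every $h_e$. Put $\bar h=\sum h_e^2/\sum h_e$. Then $\bar h\ge\frac1k\sum h_e=1-Q/k$, with equality only if all $h_e$ are equal. Jensen's inequality with weights $h_e$ gives
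\[
\Psi=\sum_eh_e\chi(h_e)+k\mu\ge(k-Q)\chi(\bar h)+k\mu .
\]
Set $g=\bar h(Q+\bar h)/Q>0$ and $u=1/(Q+\bar h)\in(0,1)$, so that $1/Q=u+gu^2$. The last inequality becomes
\[
\frac\Psi k\ge\mu-\sigma(u,g)(E-g),\qquad\text{where}\quad\sigma(u,g)=(1-u)\left(1+gu-\frac1{ku}\right).
\]
At our point $\sigma(u,g)=(k-Q)(Q+\bar h-1)/(kQ)\ge0$, so $\Psi>0$ if $g\ge E$. Assume that $g<E$. We must compare $\sigma(u,g)$ with $M(g):=\mu/(E-g)$.

The condition $\bar h\ge1-Q/k$ reads $(1-u)(1+gu)\ge(k-1)/k$. The left side is concave in $u$, and equals $1$ at $u=0$ and $0$ at $u=1$. So the condition says that $u\le U(g)$, where $U(g)$ is the unique point of $(0,1)$ giving equality. If $g=f(\varrho)$, substitution shows that
\[
U(g)=\frac\varrho{k(\varrho-1)},\qquad\sigma(U(g),g)=\frac1\varrho .
\]
Thus $U$ is continuous and increasing, and \eqref{e:tangent} gives
\begin{equation}\label{e:bdry}
\sigma(U(g),g)\le M(g),\quad\text{with equality only for }g=g_* .
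\end{equation}

Suppose first that $g\le g_*$. The function $\sigma$ is strictly concave in $u$, and at $U=U(g)$ its derivative is
\[
\frac{(1-2U)+U^2(2-kU)}{kU^2(1-U)} .
\]
This is nonnegative by \eqref{e:hyp}, because $U\le U(g_*)$. Hence $\sigma(u,g)\le\sigma(U(g),g)\le M(g)$. Equality requires $g=g_*$ and $u=U(g_*)$. In that case all $h_e$ are equal, so $j_e=1/k$ and $i_e=\sigma(u,g)=1/r$.

Now suppose that $g>g_*$. Let $g_1$ be the least number in $[g_*,g]$ with $u\le U(g_1)$. If $g_1=g_*$, then $\sigma(u,g_1)\le M(g_1)$ by the previous paragraph. If $g_1>g_*$, then $u=U(g_1)$, and $\sigma(u,g_1)<M(g_1)$ by \eqref{e:bdry}. On $(g_*,E)$ we have
\[
M'>\frac1{\mu r^2}\ge\frac14\ge u(1-u)=\frac{\partial\sigma}{\partial g}.
\]
In both cases it follows that $\sigma(u,g)<M(g)$.
\end{proof}

A small potential on $B$ makes the series converge at a uniform rate.

\begin{lemma}\label{l:gap}
For each $\varepsilon>0$ there is $\kappa=\kappa(k,r,\varepsilon)>0$ with the following property. If $V_x=\varepsilon$ on $B$ and $V_x=0$ elsewhere, then $\widetilde C+V\succeq\kappa I$. Hence $P^V(t)\le ve^{-\kappa t}$.
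\end{lemma}

\begin{proof}
Let $\phi$ be a finitely supported function on the treatments of $\widetilde H$, and extend it to each block by averaging. Then $\langle\phi,\widetilde C\phi\rangle$ is the sum of $(\phi_z-\phi_{z'})^2$ over the edges. Root $\widetilde H$ at a treatment. For a parent $z$, a child $z'$ and $0<\theta<1$, we have
\[
(\phi_z-\phi_{z'})^2\ge\theta\phi_z^2-\frac\theta{1-\theta}\phi_{z'}^2 .
\]
Use $\theta=\theta_1$ when $z$ is a treatment and $\theta=\theta_2$ when it is a block. After summing and adding $V$, the coefficient of $\phi_z^2$ is at least
\[
(k-1)\theta_2-\frac{\theta_1}{1-\theta_1},\qquad(r-1)\theta_1-\frac{\theta_2}{1-\theta_2},\qquad\varepsilon-\frac{\theta_2}{1-\theta_2}
\]
when $z$ lies over a block, a treatment outside $B$, or a treatment in $B$, respectively. All three are positive if we fix $\theta_1/\theta_2$ strictly between $1/(r-1)$ and $k-1$ and take $\theta_2$ small.
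\end{proof}

Call a bipartite multigraph \textit{biregular} if its treatments have degree $r$ and its blocks have degree $k$. When $B=\emptyset$ and $V=0$, the cover $\widetilde H$ is the biregular tree. By symmetry and \eqref{e:sum}, we then have $i_e=1/r$ and $j_e=1/k$. Solving \eqref{e:g} gives $h_e=\frac k{(k-1)r}<1$, $u_e=\frac r{k(r-1)}<1$ and $g_x=g_*$. In particular $h_eu_e=1/\Lambda$. So the simple random walk on this tree reaches a given vertex at distance $d$ with probability $O(\Lambda^{-d/2})$, and with probability exactly $\Lambda^{-d/2}$ if $d$ is even.

Let $p_t(d)$ be the total weight of the walks between two treatments at distance $d$ in the biregular tree. The preceding remarks and Lemma \ref{l:gap} give
\begin{equation}\label{e:tree}
\int_0^\infty p_t(d)\,dt=g_*\Lambda^{-d/2},\qquad p_t(d)\le e^{-\kappa t},\qquad p_t(d)\le rt\Lambda^{-d/2}\quad(d>0).
\end{equation}
For the last bound, note that the particle must move before time $t$, and that its waiting times are independent of its route. Every equireplicate design has $P(t)=vp_t(0)$.

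\begin{lemma}\label{l:cost}
There is a constant $c>0$ such that every connected design satisfies
\[
\int_0^T\big(P(t)-vp_t(0)\big)\,d\nu\ge c|B|-o(1),
\]
uniformly for $T\ge T_0$.
\end{lemma}

\begin{proof}
Take $V$ as in Lemma \ref{l:gap}, with a small constant $\varepsilon$. We have $P\ge P^V$ and $\int_{T_0}^\infty P^V\,d\nu=o(1)$. It is therefore enough to prove that
\begin{equation}\label{e:goal}
\int_0^\infty\big(P^V(t)-vp_t(0)\big)\,d\nu\ge c|B| .
\end{equation}

Each side of an edge of $\widetilde H$ either contains a vertex where the walk can be killed or is a branch of the biregular tree. Hence $h_e,u_e<1$. By \eqref{e:g}, the numbers $i_e$, $j_e$ and $1-i_e-j_e=(1-h_e)(1-u_e)/(1-h_eu_e)$ are positive, and
\begin{equation}\label{e:ij}
g_x=\frac{i_e(1-i_e)}{1-i_e-j_e},\qquad g_\beta=\frac{j_e(1-j_e)}{1-i_e-j_e},\qquad\frac1{1-h_eu_e}=\frac{(1-i_e)(1-j_e)}{1-i_e-j_e}.
\end{equation}
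Call $e$ \textit{typical} if $|i_e-\frac1r|<\eta$ and $|j_e-\frac1k|<\eta$. Here $\eta<\frac1{2r(r+1)}$ is a constant, independent of $\varepsilon$, so small that $g_x\le2g_*$ whenever $x$ has a typical edge. If all edges at $x$ are typical, then \eqref{e:sum} gives $|r_x/r-1|\le r_x\eta+2\varepsilon g_*$. On the other hand, $|r_x/r-1|\ge\frac{r_x}{r(r+1)}$ for $x\in B$. Thus, for small $\varepsilon$, every $x\in B$ has an atypical edge.

\medskip\noindent\textit{The case $\Phi=A$.}
The function $\Psi$ is continuous where $Q>0$. It tends to infinity as $Q\to0$, because then $h_e(Q+h_e)/Q\to\infty$ for every $e$, while $i_e\ge0$ and $\sum i_e=\sum h_e(1-j_e)\to k-1$. By Lemma \ref{l:k} and compactness, there is $c_1>0$, independent of $\varepsilon$, such that $\Psi(\bh^\beta)\ge c_1$ whenever $\beta$ has an atypical edge. There are at least $|B|/k$ such blocks. So \eqref{e:main} gives
\[
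\sum_xg_x-vg_*\ge\left(\frac{c_1}k-\frac{\varepsilon E^2}4\right)|B| .
\]
For small $\varepsilon$ this is \eqref{e:goal}.

\medskip\noindent\textit{The case $\Phi=D$.}
We use a version of the determinant formula of Banks, Breuer, Garza-Vargas, Seelig and Simon \cite{BBGSS}, and include its proof. Replace $V$ by $V+sI$ with $s\ge0$. The series defining $g_z,h_e,u_e$ are continuous for $s\ge0$ and smooth for $s>0$. Put
\[
\gamma_e=\frac{h_eu_e}{1-h_eu_e},\qquad F(s)=\sum_z\log g_z-\sum_e\log(1+\gamma_e),
\]
where $z$ runs over all vertices of $H$. Lemma \ref{l:local} gives $d_zg_z=1+\sum_{e\ni z}\gamma_e$ and $g_xg_\beta=\gamma_e(1+\gamma_e)$. Summing the first identity and differentiating yields $\sum_xg_x+\sum_zd_zg_z'=2\sum_e\gamma_e'$. The two identities also give
\[
\sum_zd_zg_z'=\sum_z\frac{g_z'}{g_z}+\sum_e\gamma_e\left(\frac{\gamma_e'}{\gamma_e}+\frac{\gamma_e'}{1+\gamma_e}\right)=F'(s)+2\sum_e\gamma_e' .
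\]
Hence $F'(s)=-\sum_xg_x=-\int_0^\infty e^{-st}P^V(t)\,dt$.

Let $F_*$ be the same function for a connected equireplicate design with the same parameters; one exists by Lemma \ref{l:lift} in the appendix. As $s\to\infty$, we have $sg_x\to1$, $g_\beta\to1/k$ and $\gamma_e\to0$, so $F(s)-F_*(s)\to0$. Integrating over $s$ shows that the left side of \eqref{e:goal} equals $F(0)-F_*(0)$.

Return to $s=0$. Use \eqref{e:sum} to share each $\log g_z$ among the edges at $z$. By \eqref{e:ij},
\[
-F(0)=\sum_eS(i_e,j_e)-\sum_xV_xg_x\log g_x,\qquad-F_*(0)=vr\,S\left(\tfrac1r,\tfrac1k\right),
\]
where
\[
S(i,j)=-i\log i-j\log j+(1-i)\log(1-i)+(1-j)\log(1-j)-(1-i-j)\log(1-i-j).
\]
On the triangle $i,j>0$, $i+j<1$, we have
\[
S_{ii}=-\frac1i+\frac1{1-i}-\frac1{1-i-j}<0,\qquad S_{ii}S_{jj}-S_{ij}^2=\frac{1-i-j+2ij}{ij(1-i)(1-j)}>0 .
\]
So $S$ is strictly concave. It lies below its tangent plane at $(\frac1r,\frac1k)$, and for atypical edges it does so by at least some $c_2>0$ independent of $\varepsilon$. At the point of tangency $S_i=-1-\log g_*$. Moreover, $\sum_e(i_e-\frac1r)=-\sum_xV_xg_x$ and $\sum_e(j_e-\frac1k)=0$. Therefore
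\[
F(0)-F_*(0)\ge c_2|B|-\sum_xV_xg_x\left(1+\log\frac{g_*}{g_x}\right)\ge(c_2-\varepsilon g_*)|B| .
\]
For small $\varepsilon$ this is again \eqref{e:goal}.
\end{proof}

\subsection{Structure of optimal designs}

From now on $\cD$ minimizes $\Phi$. Let $B'$ be the set of treatments that lie on a cycle of $H-B$ of length at most $2\ell_0$. A pair of parallel edges counts as a cycle of length two. Our aim is to show that $B\cup B'=\emptyset$.

For each $x\in B'$, choose a walk $\omega_x$ from $x$ once around such a cycle. If its length is $2\ell$, its weight is $e^{-rt}t^\ell/(\ell!\,k^\ell)$. After decreasing $c$, we therefore have
\begin{equation}\label{e:short}
\sum_{x\in B'}\int_0^1w_t(\omega_x)\,d\nu\ge c|B'| .
\end{equation}

\begin{lemma}\label{l:rough}
We have $|B\cup B'|\le v^{o(1)}$ and $\lambda_2\ge v^{-o(1)}$. Moreover, $\int_0^TZ(t)\,dt\le v^{o(1)}$ whenever $T\le v^{o(1)}$.
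\end{lemma}

\begin{proof}
Compare $\cD$ with the equireplicate design given by Lemma \ref{l:lift}. The nontrivial eigenvalues of that design contribute $o(1)$ to the part of \eqref{e:diff} with $t\ge T_0$. By optimality and Lemma \ref{l:cost},
\[
c|B|+\int_0^{T_0}Z(t)\,d\nu+\int_{T_0}^\infty\sum_{i\ge2}e^{-t\lambda_i}\,d\nu=
\begin{cases}O(T_0^{3/2})&\text{if }\Phi=A,\\O(T_0^{1/2})&\text{if }\Phi=D.\end{cases}
\]
With \eqref{e:short}, this bounds $|B|$ and $|B'|$. If $\lambda_2<1/T_0$, the last integral is at least $e^{-1}(1/\lambda_2-T_0)$ for $A$, and at least $e^{-1}\log(1/(\lambda_2T_0))$ for $D$. Since $T_0^{1/2}=o(\log v)$, both cases give $\lambda_2\ge v^{-o(1)}$. For the final assertion, we may assume $T\ge T_0$. Now use $dt\le T\,d\nu$ on $[0,T]$, and $Z(t)\le1+\sum_{i\ge2}e^{-t\lambda_i}$ for $t\ge T_0$.
\end{proof}

For a vertex set $W$ of $H$, let $\partial_H(W)$ be the number of edges leaving it, and let $S$ be its set of treatments. As $C$ is a Schur complement of the Laplacian of $H$,
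\begin{equation}\label{e:exp}
\partial_H(W)\ge\one_S^TC\one_S\ge\tfrac12\lambda_2\min\{|S|,v-|S|\}.
\end{equation}

\subsection{Non-contractible walks}

\begin{lemma}\label{l:core}
In a biregular multigraph, finite or infinite, consider the closed walks with a given core of length $d$. Their total weight at time $t$ depends only on $t$, $d$, and whether the core starts at a treatment. It is $O(t\Lambda^{-d/2})$, and it is at least $p_t(d)$ if the core starts at a treatment.
\end{lemma}

\begin{proof}
Call the core $c_0$. The number of reductions $\pi c_0\pi^{-1}$ with $\pi$ of length $a$ depends only on $a$ and the type of the first vertex of $c_0$, and it is $O(\Lambda^{a/2})$. If $\pi$ starts at a treatment, the walks with this reduction have total weight $p_t(d+2a)$. Sum over $a$ and apply \eqref{e:tree}.
\end{proof}

Correcting the replications on $B$ changes the weight carried by cores near $B$. For this reason we cut out a whole neighborhood. Let $R=\lfloor\log v/(10\log\Lambda)\rfloor$, and let $X$ be the set of treatments at distance at most $2R$ from $B\cup B'$ in $H$. By \eqref{e:degB} and Lemma \ref{l:rough}, the number of edges meeting $X$ is
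\[
q=r|X|\le v^{1/10+o(1)} .
\]
Let $J$ be $H-X$ with its isolated vertices removed. Let $\widehat J$ be the biregular graph obtained from $J$ by attaching an infinite branch of the biregular tree in place of each missing edge. Write $\widehat Z(t)$ for the total weight of the non-contractible closed walks in $\widehat J$. Write $Z_J(t)$ for the total weight of the closed walks in $H$ whose core lies in $J$.

\begin{lemma}\label{l:old}
If $T,L\le v^{o(1)}$, then the following hold.
\begin{enumerate}[(i)]
\item $\int_0^T\widehat Z(t)\,d\nu\le\int_0^TZ_J(t)\,d\nu+o(1)$.
\item Uniformly for $1\le d\le L+1$, the graph $J$ has at most $v^{o(1)}\Lambda^{d/2}$ non-backtracking closed walks of length $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the inclusion $J\to H$ outward along the attached branches, bijectively on the edges at each vertex. Stop whenever a vertex is mapped into $B$, and let $Y$ be the set of vertices where we stop.

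A non-contractible closed walk in $\widehat J$ has its core in $J$. If it avoids $Y$, it is mapped to a closed walk in $H$ with the same core and the same weight. The image determines the walk, since the core is fixed and the map is locally injective. So these walks have total weight at most $Z_J(t)$.

It remains to bound the walks that meet $Y$. A vertex $y\in Y$ at distance $d$ from $J$ determines a non-backtracking walk of length $d$ in $H$ from $B$ to $J$ that does not return to $B$. Different vertices give different walks. Hence $d>2R$, and by \eqref{e:degB} there are $O(|B|\Lambda^{d/2})$ such vertices.

A non-contractible closed walk from $y$ must visit the vertex $z\in J$ where its branch is attached. The simple random walk from $y$ reaches $z$ with probability $O(\Lambda^{-d/2})$. By reversibility, the walk from $z$ is at $y$ at any specified time with probability $O(\Lambda^{-d/2})$. So the random walk of length $2\ell$ from $y$ is closed and non-contractible with probability $O(\Lambda^{-d})$.

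Every closed walk of length $2\ell$ that starts at a treatment and meets $Y$ is one of at most $\ell$ rotations of a walk starting in $Y$. Its weight is $(rk)^{-\ell}$ times the Poisson probability $e^{-rt}(rt)^\ell/\ell!$. Summing over $\ell$ and $y$ gives
\[
\widehat Z(t)\le Z_J(t)+O\Big(t|B|\sum_{d>2R}\Lambda^{-d/2}\Big)\le Z_J(t)+t\,v^{-1/10+o(1)} .
\]
This proves (i).

For (ii), use \eqref{e:tree} to choose $T_1=O(L+1)$ with $\int_0^{T_1}p_t(d)\,dt\ge\frac12g_*\Lambda^{-d/2}$ for all even $d\le L+1$. The last display and Lemma \ref{l:rough} give $\int_0^{T_1}\widehat Z\,dt\le v^{o(1)}$. By Lemma \ref{l:core}, at most $v^{o(1)}\Lambda^{d/2}$ cores of length $d$ in $J$ start at a treatment. By rotation, equally many start at a block. A non-backtracking closed walk of length $d$ consists of a core of length $d-2a$ and one of $O(\Lambda^{a/2})$ tails. Summing over $a$ proves (ii).
\end{proof}

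\subsection{Proof of the main theorems}

\begin{lemma}\label{l:switch}
For sufficiently large $v$, we have $B\cup B'=\emptyset$.
\end{lemma}

\begin{proof}
Suppose not. We construct a better design.

At most $q$ edges of $H$ leave any union of components of $J$. By \eqref{e:exp}, such a union contains either $o(v)$ or $v-o(v)$ treatments. Hence some component contains $v-o(v)$ treatments. Fix a spanning tree of this component, and let $\mathcal F$ be the set of its edges outside the tree. Then
\[
|\mathcal F|\ge(1-o(1))rv-v-b=\Omega(v),
\]
because $\Lambda>1$. Put $K=\lceil K_0(1+|B|)/\lambda_2\rceil\le v^{o(1)}$, where $K_0$ is a large constant. The spanning tree has bounded degree, so its vertices can be partitioned into subtrees having between $K$ and $O(K)$ vertices. Call them \textit{cells}. Each cell contains $\Omega(K)$ treatments.

Let $\beta_1,\dots,\beta_q$ be the block ends of the edges meeting $X$. Let $x_1,\dots,x_q$ list every member of $X$ exactly $r$ times. Choose edges $e_a=y_a\beta'_a$, for $1\le a\le q$, independently and uniformly from $\mathcal F$. With probability $1-O(q^2K/v)=1-o(1)$,
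\begin{equation}\label{e:sep}
\text{no cell meets both $e_a$ and $e_{a'}$ for $a\ne a'$, and no $e_a$ meets }\{\beta_1,\dots,\beta_q\}.
\end{equation}
When \eqref{e:sep} holds, delete from $H$ all edges meeting $X$ and all the $e_a$, and add the \textit{new} edges $x_a\beta_a'$ and $y_a\beta_a$. The resulting graph $H'$ is the Levi graph of an equireplicate design $\cD'$ with the same parameters.

\begin{claim}
There is $\lambda_0=v^{-o(1)}$, independent of the choice of the $e_a$, such that $\lambda_2(\cD')\ge\lambda_0$ whenever \eqref{e:sep} holds.
\end{claim}

\begin{proof}
Let $S$ be a set of at most $v/2$ treatments. Let $W$ consist of $S$ and the blocks of $\cD'$ contained in $S$, and put $m=\partial_{H'}(W)$. A cell meeting $W$ either lies in $W$ or contains an edge of $H'$ leaving $W$. By \eqref{e:sep}, only $O(m+|S|/K)$ ends of the edges $e_a$ lie in $W$. Every new edge contains an end of some $e_a$, so only $O(m+|S|/K)$ new edges meet $W$.

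Every vertex incident with a deleted edge is incident with a new edge, and the degrees in $H$ are $O(1+|B|)$. Hence, by \eqref{e:exp},
\[
\tfrac12\lambda_2|S|\le\partial_H(W)=O\big((1+|B|)(m+|S|/K)\big).
\]
For large $K_0$ this gives $m\ge v^{-o(1)}|S|$. At least $m/k$ blocks of $\cD'$ meet both $S$ and its complement. Thus the multigraph on the treatments with Laplacian $kC'$ has bounded degree and edge expansion at least $v^{-o(1)}$. The claim follows from Cheeger's inequality, which is recalled in the appendix.
\end{proof}

Put $T=T_0+3\lambda_0^{-1}\log v$ and $L=2\lceil T^2\rceil$. Both are $v^{o(1)}$. A \textit{link} is a non-backtracking walk in $J$, of length between $1$ and $L$, that uses none of the $e_a$, starts at an end of some $e_a$, and finishes at an end of some $e_{a'}$ or at some $\beta_{a'}$. Let $\Xi$ be the sum of $\Lambda^{-d/2}$ over all links, where $d$ is the length of the link.

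There are $O(\Lambda^{d/2})$ non-backtracking walks of length $d$ in $J$ with a given last vertex, and a given vertex is an end of $e_a$ with probability $O(1/v)$. So the links that finish at some $\beta_{a'}$, or at an end of $e_{a'}$ with $a'\ne a$, contribute $O(q^2L/v)$ to the expectation of $\Xi$. A link from an end of $e_a$ to an end of $e_a$ is either closed or becomes a non-backtracking closed walk on adding $e_a$. By Lemma \ref{l:old}(ii), these links contribute at most $qv^{-1+o(1)}$. By Markov's inequality, we can fix the $e_a$ so that \eqref{e:sep} holds and $\Xi\le v^{-1/2}$.

\begin{claim}
The total weight $Z'(t)$ of the non-contractible closed walks in $H'$ satisfies
\[
\int_0^TZ'(t)\,d\nu\le\int_0^T\widehat Z(t)\,d\nu+o(1).
\]
\end{claim}

\begin{proof}
A core that uses no new edge lies in $J$. By Lemma \ref{l:core}, the walks with such cores have total weight at most $\widehat Z(t)$. The walks longer than $L$ have total weight at most $v(rt)^{L/2}/(L/2)!$, whose integral over $[0,T]$ is $o(1)$.

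Now consider a core of length $d\le L$ that uses a new edge. After rotating and possibly reversing it, we may assume that its last edge is new and arrives at an end of some $e_a$. By \eqref{e:sep}, this vertex has only one new edge. So the core begins with a link, which runs up to the next new edge. A link of length $d_1$ has $O(\Lambda^{(d-d_1)/2})$ non-backtracking extensions to length $d$. Hence there are $O(d\Lambda^{d/2}\Xi)$ such cores. By Lemma \ref{l:core}, their total contribution to the integral is $O(L^2T^2\Xi)=o(1)$.
\end{proof}

By Claim 1, the nontrivial eigenvalues of $\cD'$ contribute $o(1)$ to the part of \eqref{e:diff} with $t\ge T$. Claim 2 and Lemma \ref{l:old}(i) now give
\[
\Phi(\cD)-\Phi(\cD')\ge\int_0^T\big(P(t)-vp_t(0)\big)\,d\nu+\int_0^T\big(Z(t)-Z_J(t)\big)\,d\nu-o(1).
\]
The walks $\omega_x$ in \eqref{e:short} are counted by $Z$ but not by $Z_J$. Together with Lemma \ref{l:cost}, this yields
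\[
\Phi(\cD)-\Phi(\cD')\ge c|B|+c|B'|-o(1)>0,
\]
contrary to the optimality of $\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}(i) and Theorem \ref{mainD}]
By Lemma \ref{l:switch}, an optimal design is equireplicate and its Levi graph has no cycle of length at most $2\ell_0$. So it is binary, and two treatments share at most one block. It is therefore a regular graph design.

This leaves D-optimality with $k=r=2$. A connected multigraph with $v$ vertices and $v$ edges has exactly one cycle, and the length of that cycle is the number of spanning trees. So the $v$-cycle is the unique optimum.

It remains to estimate $A$. By \eqref{e:tree}, every equireplicate design with $\Lambda>1$ satisfies
\begin{equation}\label{e:equi}
A(\cD)\ge\int_0^{T_0}\big(vp_t(0)-1\big)\,dt=vg_*-T_0-o(1).
\end{equation}
The design from Lemma \ref{l:lift} has $A\le vg_*+O(T_0^{3/2})$, and $T_0^{3/2}=O(\log^3v)$.
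\end{proof}

\subsection{The exceptional pairs}

The cases $(2,2)$ and $(2,3)$ are due to \cite{JE, Bailey} and \cite{JW}. For $(3,2)$ we use the idea of Johnson and Walters of combining a sparse network with a star. The same argument covers $(2,3)$, so we include it.

\begin{proof}[Proof of Theorem \ref{mainA}(ii)]
Let $C^+$ be the pseudoinverse of $C$, and let $\mathcal R$ denote effective resistance in the Levi graph. For every treatment $z$,
\begin{equation}\label{e:root}
\sum_x\mathcal R(x,z)=\tr C^++vC^+_{zz}\ge A(\cD).
\end{equation}
For $(2,2)$, a star with one extra edge has $A\le2v$ by \eqref{e:root}, while the cycle has $A=(v^2-1)/6$.

For the other two pairs we start from a binary design $\cD_0$ with seven treatments and $b_0$ blocks, and take $V=0$. The crossing probabilities $h_e,u_e$ are the least positive solution of \eqref{e:rec}, since they are obtained by iterating it from zero. So any solution in $(0,1)$ gives an upper bound on $g_x=1/\sum_{e\ni x}(1-u_e)$.

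For $(2,3)$, the blocks of $\cD_0$ are the $12$ edges of $K_{3,4}$. A solution is $(h,u)=(\frac8{13},\frac{11}{16})$ at treatments of replication $3$, and $(\frac6{11},\frac{13}{18})$ at those of replication $4$. Thus
\[
\sum_xg_x\le4\cdot\tfrac{16}{15}+3\cdot\tfrac9{10}=\tfrac{209}{30}.
\]
In this case put $\theta=\frac45$.

For $(3,2)$, the blocks are $\{\infty,a,a+1\}$ with $a\in\mathbb Z_6$. A solution is $(h,u)=(\frac23,\frac12)$ at the treatments in $\mathbb Z_6$, and $(\frac13,\frac35)$ at $\infty$. Thus
\[
\sum_xg_x\le6+\tfrac5{12}=\tfrac{77}{12}.
\]
In this case put $\theta=\frac35$.

In both cases $7\theta/b_0+(1-\theta)(k-1)=k/r$. Let $\cD_1$ be the $M$-lift of $\cD_0$ from Lemma \ref{l:lift}, where $M=\lfloor(\theta b-b^{1/3})/b_0\rfloor$. Then
\[
s:=7M+(k-1)(b-Mb_0)-v+1=\Theta(b^{1/3}).
\]
Merge a uniformly random set $S$ of $s$ treatments of $\cD_1$ into one treatment $z$. By Thomson's principle, $\mathcal R(x,z)\le(\one_x-\one_S/s)^TC_1^+(\one_x-\one_S/s)$. The sum of these bounds over $x$ has expectation at most $(1+1/s)A(\cD_1)$. With probability $1-o(1)$, no block contains two members of $S$. So we can choose $S$ such that the merged design is binary and $\sum_x\mathcal R(x,z)\le(1+o(1))A(\cD_1)$.

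Finally add $b-Mb_0$ blocks, each consisting of $z$ and $k-1$ new treatments. Each new treatment has resistance $2$ to $z$. The resulting design is binary and has $v$ treatments and $b$ blocks. By \eqref{e:root}, its value of $A/b$ is at most
\[
\tfrac45\cdot\tfrac{209}{360}+\tfrac15\cdot2+o(1)=\tfrac{389}{450}+o(1)\qquad\text{or}\qquad\tfrac35\cdot\tfrac{77}{72}+\tfrac25\cdot4+o(1)=\tfrac{269}{120}+o(1),
\]
respectively. By \eqref{e:equi}, every equireplicate design has $A/b\ge\frac{400}{450}-o(1)$ in the first case and $A/b\ge\frac{270}{120}-o(1)$ in the second.
\end{proof}

\section{Appendix}

An \textit{$M$-lift} of a multigraph replaces each vertex by $M$ copies and each edge by a perfect matching between the corresponding sets of copies. In a \textit{random} lift the matchings are uniform and independent. We lift a design by lifting its Levi graph. The \textit{edge expansion} of a multigraph is the minimum of $\partial(W)/|W|$ over nonempty sets $W$ containing at most half of the vertices. We use two known results.
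\begin{itemize}
\item Cheeger's inequality (see \cite{Mohar}): if the edge expansion is $\xi$ and the maximum degree is $\Delta$, then the second smallest Laplacian eigenvalue is at least $\xi^2/(2\Delta)$.
\item The theorem of Amit and Linial \cite{AL}: if a fixed connected graph has more edges than vertices, then there is $\xi>0$ such that its random $M$-lift has edge expansion at least $\xi$ with probability $1-o(1)$. Parallel edges cause no difficulty, as one may subdivide them first.
\end{itemize}

\begin{lemma}\label{l:lift}
Let $\cD_0$ be a fixed connected design whose Levi graph has more edges than vertices. For all large $M$, it has an $M$-lift $\cD_1$ with $\lambda_2=\Omega(1)$ and
\[
\int_0^{T_0}Z(t)\,dt=O(T_0^{3/2}),\qquad\int_0^{T_0}Z(t)\,\frac{dt}t=O(T_0^{1/2}),\qquad A(\cD_1)\le M\sum_xg_x+O(T_0^{3/2}).
\]
Here $\lambda_2$, $Z$ and $T_0=(\log v)^{3/2}$ refer to $\cD_1$, while the $g_x$ are those of $\cD_0$ with $V=0$. In particular, if $\Lambda>1$, there is such an equireplicate design for every large $v$ with $k\mid vr$.
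\end{lemma}

\begin{proof}
Take a random lift. The second eigenvalue of $C$ is at least the second Laplacian eigenvalue of the Levi graph. So the two quoted results give $\lambda_2=\Omega(1)$ with probability $1-o(1)$.

To estimate $Z$ we follow Broder and Shamir \cite{BS}. A non-contractible closed walk in $\cD_0$ has as many closed lifts as its core has. Let the core have length $d\le M/2$. Lift it from a given starting point, revealing edges as they are needed. A \textit{coincidence} occurs when a newly revealed edge leads to a vertex already visited. The probability of two or more coincidences is $O(d^4/M^2)$.

A closed lift traces a graph of minimum degree at least two, so it has a coincidence. If it has exactly one, that graph is a cycle. Its length $d'$ divides $d$, and the edge revealed at step $d'$ returns to the start. As $d$ has at most $2\sqrt d$ divisors, this has probability $O(\sqrt d/M)$. The expected number of closed lifts is therefore $O(\sqrt d+d^4/M)$. This bound is trivial for $d>M/2$.

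The number of moves that the particle in $\cD_0$ makes by time $t$ is dominated by a Poisson variable of mean $O(t)$. Hence the expectation of $Z(t)$ is $O(\min\{t,\sqrt t\})$ for $t\le T_0$. Markov's inequality gives a lift with $\lambda_2=\Omega(1)$ that satisfies both integral bounds. A lift has the same universal cover as $\cD_0$, so
\[
A(\cD_1)\le\int_0^\infty P(t)\,dt+\int_0^{T_0}Z(t)\,dt+\int_{T_0}^\infty ve^{-t\lambda_2}\,dt\le M\sum_xg_x+O(T_0^{3/2}).
\]
For the last assertion, put $\delta=\gcd(k,r)$. Let $\cD_0$ have $k/\delta$ treatments and $r/\delta$ blocks, with each block containing each treatment $\delta$ times.
\end{proof}

\end{document}
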